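\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
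\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}

\title{Crystallinity of rigid flat connections: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a variety with good reduction over a $p$-adic field with uniformiser $\pi$, a rigid flat connection is an overconvergent $F$-isocrystal as soon as its generic radius of convergence is at least $|\pi|$. This bound is optimal over every field. Consequently the $F$-isocrystal theorem of Esnault and Groechenig holds for $p=2$, and it holds over a base of ramification index $e$ exactly when $e\le p-1$. In the cohomologically rigid case the same condition produces a crystalline local system, with no hypothesis on the rank or on Hodge filtrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A local system on a smooth complex variety is \emph{rigid} if all its deformations with constant determinant and constant conjugacy classes of local monodromy are trivial. We make it part of the definition that the determinant has finite order and that the local monodromies are quasi-unipotent. A flat connection with regular singularities is rigid if its local system is.

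\begin{conjecture}[Simpson \cite{Sim}]
Irreducible rigid local systems come from geometry.
\end{conjecture}

The conjecture predicts that at almost every prime a rigid connection has a Frobenius structure and arises from a crystalline local system. Esnault and Groechenig proved this for projective varieties \cite{EG20}, and for Shimura varieties of higher rank in the appendix to \cite{PST}. In \cite{EG23} they treated a \emph{given} odd prime $p$ and a variety with good reduction over the Witt vectors $W$. They showed that a stable rigid connection which has a model over $W$, with exponents in $\Zb_{(p)}$, is an overconvergent $F$-isocrystal. (For proper varieties, see also the argument of de Jong and Esnault in \cite[Chapter 8]{Esn}.) They obtained a Fontaine--Laffaille structure under two further hypotheses: $p$ exceeds the rank, and all rigid connections of the same type have integral Griffiths-transverse filtrations with stable graded Higgs bundle.

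We work in the following setting. Let $p$ be any prime and $K/\Qb_p$ a finite extension, with ring of integers $\Oc$, uniformiser $\pi$, residue field $k=\mathbb{F}_q$ and ramification index $e$. Normalise $|p|=p^{-1}$ and put $\omega=|p|^{1/(p-1)}$. Let $\bar X/\Oc$ be smooth and proper with geometrically connected fibres, let $D$ be a strict relative normal crossings divisor, and put $X=\bar X\setminus D$.

A flat connection $E$ on $X_{\bar K}$ has a \emph{generic radius of convergence} $R(E)\in(0,1]$, measured at the generic point of the special fibre. If $E$ has an \emph{integral model}, that is, extends to a vector bundle with connection on $X_{\Oc_L}$ for some finite $L/K$, then $R(E)\ge\omega$. We say that $E$ \emph{is an overconvergent $F$-isocrystal} if it defines an overconvergent isocrystal on $X_k$, with coefficients in $\bar K$, which is fixed by a power of the Frobenius pullback. This forces $R(E)=1$.

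\begin{theorem}[Main theorem]\label{thm:main}
Let $E$ be a rigid flat connection on $X_{\bar K}$.
\begin{enumerate}
\item[(a)] $E$ is an overconvergent $F$-isocrystal if and only if $R(E)\ge|\pi|$.
\item[(b)] Suppose that $R(E)\ge|\pi|$, that $\bar X$ is projective, and that $E$ is irreducible and cohomologically rigid. Then, for some finite $L/K$, the connection $E$ is attached by the $p$-adic Riemann--Hilbert functor to a $\bar\Qb_p$-local system on $X_L$ which is crystalline on the generic fibre of the formal scheme $\widehat X_{\Oc_L}$.
\end{enumerate}
The bound $|\pi|$ is optimal for every $K$: for each $h\ge2$ there is a smooth projective surface over $\Oc$ with an irreducible cohomologically rigid connection of radius $|\pi|^{q^h/(q^h-1)}$.
\end{theorem}

Part (a) assumes neither irreducibility, nor an integral model, nor a condition on the denominators of the exponents. It determines the exact range of validity of the first half of the main theorem of \cite{EG23}.

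\begin{corollary}\label{cor:main}
If $e\le p-1$, for instance if $K$ is unramified over $\Qb_2$, then every rigid connection with an integral model is an overconvergent $F$-isocrystal. For every $K$ with $e\ge p$ this fails on some smooth projective surface over $\Oc$.
\end{corollary}

The closest later work is that of Abe and Yu \cite{AY}. For projective $\bar X$ over any $\Oc$ they show that Frobenius pullback is an \'etale self-map of the locus $R>\max\{|\pi|,\omega\}$ in the moduli space, and that it replaces $R$ by $R^{1/q}$. For isolated points of that locus, (a) follows readily from their results.

Part (b) holds for every prime and every rank and needs no integral filtration. It yields the crystalline local system, but we make no claim about Fontaine--Laffaille lattices. Its proof uses the integrality theorem of \cite{EG18}, and we do not prove (b) for all rigid connections. For $D=\emptyset$ we show that the general case would follow from Simpson's integrality conjecture at $p$ (Theorem \ref{thm:crys}).

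For $R(E)>|\pi|$ the strategy for (a) is that of \cite{EG23}: Frobenius pullback preserves the finite set of rigid connections. The main difficulty is the case $R(E)=|\pi|$, which an integral model does not exclude when $p=2$. There the Taylor series comparing two Frobenius lifts diverges. We show that it has a multivalued continuation, whose branches form an Artin--Schreier cover of a spectral variety $Z$. Since $Z$ is proper, the branches can be chosen consistently, and this gives a twisted Frobenius pullback.

At the generic point, the structure we use is akin to the characteristic forms of Abbes--Saito \cite{AS} and the refined radii of Xiao \cite{Xiao}. The idea of repairing a divergent exponential on a spectral variety occurs in the $p$-adic Simpson correspondence of Faltings \cite{Fal} and Heuer \cite{Heu}.

\subsubsection*{Leitfaden}
Section 2 contains the local estimates. In Section 3 we construct the twisted Frobenius pullback. Section 4 proves (a), the optimality statement and Corollary \ref{cor:main}. Part (b) is proved in Section 5.

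\section{Analytic preliminaries}

Throughout, $L\subset\bar K$ is a finite extension of $K$ which we enlarge when convenient, $\mf$ is the maximal ideal of $\Oc_L$, and $Y=\bar X\otimes_{\Oc}\Oc_L/\mf$.

\subsection{Radii of convergence}

A \emph{chart} is an affine formal scheme $\Uf=\Spf A$, \'etale over the completion of $\bar X_{\Oc_L}$, with \'etale coordinates $t_1,\dots,t_d$ whose product is an equation of $D$. Some of the $t_i$ may be units. A \emph{log connection} on $\Uf$ is a finite projective $A[1/p]$-module $M$ with a flat logarithmic connection. The commuting operators $\theta_i=t_i\partial_i$ act on $M$. Since $\binom{\theta}{n}=t^n\partial^n/n!$, the Taylor series of $M$ is
\[
u^\theta=\sum_{n\in\mathbb{N}^d}\binom{\theta}{n}(u-1)^n .
\]
The radius $R(M)$ is the largest $\rho\le1$ such that this series converges in operator norm for $|u_i-1|<\rho$.

If $\Uf$ is connected, $A[1/p]$ embeds isometrically in its completed fraction field $\Kc$. So $R(M)$ is the usual generic radius of $M\otimes\Kc$. It does not depend on the coordinates or on the logarithmic extension. The condition $R\ge\rho$ is stable under subquotients, extensions, duals and tensor products \cite[Chapter 9]{Ked10}. If the $\theta_i$ preserve a lattice in $M\otimes\Kc$, then $R(M)\ge\omega$, because $|n!|\ge\omega^{|n|}$.

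Put
\[
\delta=\frac{\omega}{\max_{n\ge1}|\pi^n/n|},\qquad \Sigma=\{a:\dist(a,\Zb_p)\le\delta\},
\]
and let $m\ge0$ be minimal with $p^{-m}\le\delta$. Then $\Sigma$ is the disjoint union of the closed discs $|a-j|\le\delta$ for $0\le j<p^m$. We assume that $\delta\in|L^\times|$ and that $L$ contains $\mu_{p^m}$ and a primitive $p$-th root of unity $\zeta$. The next computation is classical.

\begin{lemma}\label{lem:binomial}
Let $a$ lie in a complete valued extension of $L$. If $(1+x)^a$ converges for $|x|<|\pi|$, then $a\in\Sigma$, and hence $|a|<p$. Moreover $|\nu-1|<|\pi|$ for all $\nu\in\mu_{p^m}$.
\end{lemma}

\begin{proof}
Suppose $b=\dist(a,\Zb_p)>0$, and let $n\ge0$ be minimal with $p^{-n}\le b$. A product of $p^n$ consecutive factors $a-i$ has absolute value $b\,|(p^n-1)!|=bp^n\omega^{p^n-1}$. So the radius of convergence $\rho$ of $(1+x)^a$ satisfies $p^n\rho^{p^n}=\omega/b$. By the choice of $n$ the left side equals $\max_i\rho^i/|i|$, which is strictly increasing in $\rho$. Thus $\rho\ge|\pi|$ implies $b\le\delta$. Also $\delta\le\omega/|\pi|<p$.

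Taking $b=\delta$ gives $|\pi|^{p^m}=\omega/(p^m\delta)$. For $m\ge1$ this exceeds $\omega/p=\omega^p$, which gives the last assertion.
\end{proof}

In particular, if $R(M)\ge|\pi|$, then the Berkovich spectrum of the Banach algebra generated by $\theta_i$ lies in $\Sigma$. So do the eigenvalues of the residues. Hence $\theta_i$ has spectral radius $<p$, and rational exponents lie in $\Zb_{(p)}$.

\subsection{Local Frobenius pullback}

On a chart defined over $\Oc$, let $\phi$ be the $\Oc_L$-linear extension of the lift of the $q$-power Frobenius with $\phi(t_i)=t_i^q$. The following is a logarithmic form of the Frobenius descent of Christol and Dwork; compare \cite[Chapter 10]{Ked10}.

\begin{lemma}\label{lem:local}
If $R(M)\ge|\pi|$, then $R(\phi^*M)=R(M)^{1/q}$. On the category of such $M$, the functor $\phi^*$ is fully faithful and its essential image is closed under extensions.
\end{lemma}

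\begin{proof}
We have $\phi^*M=\bigoplus_{0\le j_i<q}t^j\otimes M$, and $\theta_i$ acts on $t^j\otimes M$ as $j_i+q\theta_i$. The Taylor series on this summand is $u^j(u^q)^\theta$. For $\omega^p<\rho\le1$ the map $u\mapsto u^q$ makes the polydisc $|u_i-1|<\rho^{1/q}$ a $\mu_q^d$-torsor over the polydisc $|u_i-1|<\rho$. As $|\pi|>\omega^p$, we get $R(\phi^*M)\ge R(M)^{1/q}$. Conversely, $(u^q)^\theta$ is $\mu_q^d$-invariant wherever it converges, by analytic continuation, and so it descends. This gives equality.

If $0<j_i<q$, then $|j_i/q|\ge p$, so $j_i+q\theta_i$ is invertible. The summands with $j\ne0$ therefore have acyclic de Rham complex, and $\phi^*$ is an isomorphism on logarithmic de Rham cohomology. Apply this to $H^0$ and $H^1$ of internal Homs.
\end{proof}

\subsection{Stable lattices}

Let $\Rc$ be the ring of functions of norm $\le1$ on the $L$-affinoid $\Sigma^d$, with coordinates $a_1,\dots,a_d$. The polynomials in $\Rc$ are dense. Let $\sigma_i$ be the translation $a_i\mapsto a_i+1$, and put $\Delta_i=\sigma_i-1$. A large $p$-power of $\sigma_i$ is trivial modulo $\mf$, so $\Delta_i$ is topologically nilpotent on $\Rc$. For a polynomial $g$, a function $c$ and $v\in M$, the Leibniz rule reads
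\begin{equation}\label{eq:leibniz}
g(\theta)(cv)=\sum_n\binom{\theta}{n}(c)\cdot(\Delta^ng)(\theta)v .
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $\Uf$ be connected and $R(M)\ge|\pi|$. There is a finitely generated $A$-submodule $M^\circ$ with $M^\circ[1/p]=M$ such that $M^\circ/\mf M^\circ$ is torsion-free over $A/\mf A$ and $a_i\mapsto\theta_i$ extends to a continuous action of $\Rc$ on $M^\circ$.
\end{lemma}

\begin{proof}
Put $V=M\otimes\Kc$. We claim that the operators $g(\theta)$, for polynomials $g\in\Rc$, are uniformly bounded on $V$. It suffices to treat one variable $t=t_i$, $\theta=\theta_i$.

By Lemma \ref{lem:binomial}, the operators $\nu^\theta$ define an action of $\mu_{p^m}$ on $\Kc$ and a semilinear action on $V$, with $\nu^\theta(t)=\nu t$. Let $\Kc_0$ and $V_0$ be the invariants, so that $V=\bigoplus_{0\le j<p^m}t^jV_0$.

The $\binom{\theta}{n}$ have norm $\le1$ on $\Kc$. The Mahler expansion of $a\mapsto a\cdot\mathbf{1}_{p^m\Zb_p}(a)$ therefore shows that $\theta$ has norm $\le p^{-m}\le\delta$ on $\Kc_0$. A point $a$ of the spectrum of $\theta$ on $V_0$ satisfies $|a-j|\le\delta$ for some integer $j$. It also satisfies $1=\nu^a=\nu^j\exp((a-j)\log\nu)=\nu^j$ for all $\nu$. Hence $p^m\mid j$, and $\theta$ has spectral radius $\le\delta$ on $V_0$.

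By the theorem of Christol and Dwork \cite[Theorem 6.5.3]{Ked10}, these two bounds imply that a cyclic vector of $V_0$ is killed by an operator $\theta^r+c_1\theta^{r-1}+\dots+c_r$ with $r=\dim V_0$ and $|c_l|\le\delta^l$. So $\theta$ has norm $\le\delta$ for a suitable $\Kc_0$-norm on $V_0$. As $g(\theta)t^j=t^jg(\theta+j)$, the claim follows.

Thus $\Rc$ acts on $V$ and on the closed subspace $M$. Choose an $\Oc_\Kc$-lattice $V_1\subset V$. By \eqref{eq:leibniz}, $V^\circ=\{v:\Rc v\subset V_1\}$ is again an $\Oc_\Kc$-lattice. Take $M^\circ=M\cap V^\circ$. It is finitely generated because $A[1/p]\cap\Oc_\Kc=A$, and $M^\circ/\mf M^\circ$ embeds in $V^\circ/\mf V^\circ$.
\end{proof}

\section{Frobenius pullback at the critical radius}

From now on $u_i=1+\pi z_i$ with $|z_i|\le1$. We want to give a meaning to $u^\theta$ on this closed polydisc, and we begin with the scalar function $u^a$.

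\subsection{An Artin--Schreier cover}

On the component of $\Sigma^d$ around $j\in\Zb^d$ put $b=\sum_i(a_i-j_i)\log u_i$. By the definition of $\delta$ we have $|b|\le\omega$. So $u^{pa}=u^{pj}\exp(pb)$ is a unit of $\Rc\langle z\rangle$. Let $\Wc$ be the normalisation of $\Rc\langle z\rangle$ in the $\mu_p$-cover $w^p=u^{pa}$. We extend $\sigma_i$ to $\Wc$ by $\sigma_i(w)=u_iw$.

\begin{lemma}\label{lem:AS}
The algebra $\Wc$ is finite \'etale over $\Rc\langle z\rangle$. The perfection of $\Wc/\mf$ is obtained from that of $(\Rc/\mf)[z]$ by adjoining an element $\mathsf y$ with
\[
\mathsf y^p-\mathsf y=\sum_i\eta_iz_i,\qquad\eta_i\in(\Rc/\mf)^{\perf}.
\]
The automorphism $w\mapsto\zeta w$ sends $\mathsf y$ to $\mathsf y+1$, and $w=\zeta^{\mathsf y}$ over $z=0$. The elements $\mathsf y,\eta_1,\dots,\eta_d$ are fixed by every $\sigma_i$.
\end{lemma}

\begin{proof}
Put $\lambda=\zeta-1$ and $w=u^j(1+\lambda x)$. The equation becomes
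\[
\lambda^{-p}\big((1+\lambda x)^p-1\big)=\lambda^{-p}\big(\exp(pb)-1\big).
\]
It is monic and integral, and it reduces to $x^p-x=pb/\lambda^p$. Hence $\Wc$ is \'etale. The maximum of $|\pi^n/n|$ is attained only at powers of $p$. So $pb/\lambda^p$ reduces to a sum of terms $cz_i^{p^s}$ with $c\in\Rc/\mf$. In the perfection, such a term differs from $c^{1/p^s}z_i$ by $f^p-f$ for some $f$ vanishing at $z=0$. Correcting $x$ by these $f$ gives $\mathsf y$.

The difference $f=\sigma_i(\mathsf y)-\mathsf y$ lies in $(\Rc/\mf)[z]^{\perf}$ and vanishes at $z=0$, and $f^p-f$ is linear in $z$. If $f$ were non-zero, the lowest and highest homogeneous parts of $f^p-f$ would have different degrees. So $f=0$, and then $\sigma_i$ also fixes $\eta_1,\dots,\eta_d$.
\end{proof}

\begin{example}
For $K=\Qb_2$ the set $\Sigma$ is the closed unit disc, and the reduced equation in one variable is $x^2-x=a(z+z^2)$. Thus $\eta^2=a^2-a$, which acts on $M^\circ/\mf M^\circ$ as the $2$-curvature.
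\end{example}

\subsection{Multivalued Taylor isomorphisms}

Let $T$ and $T^*$ be the logarithmic tangent and cotangent bundles of $Y$, or of the special fibre of a chart. Let $\eta$ be the tautological form on $T^*$.

\begin{definition}
Let $S$ be a smooth formal $\Oc_L$-scheme. Two flat morphisms $f,g\colon S\to\Uf$ are \emph{adjacent} if they agree modulo $\pi$ and $g^*t_i=(1+\pi z_i)f^*t_i$ for functions $z_i$ on $S$. We then put $v(f,g)=\sum z_i\theta_i$, a section of $f^*T$ on the special fibre of $S$.

Let $Z\subset T^*$ be a closed subscheme which is finite over the base. A \emph{branch} for $(f,g)$ over $Z$ is a function $y$ on the pullback $f^{-1}Z$ such that
\[
y^p-y=\langle\eta,v(f,g)\rangle .
\]
\end{definition}

Adjacency and $v(f,g)$ do not depend on the coordinates, and $v(f,g)+v(g,h)=v(f,h)$.

\begin{proposition}\label{prop:taylor}
To every log connection $M$ on $\Uf$ with $R(M)\ge|\pi|$ one can attach a reduced closed subscheme $Z_M\subset T^*$, finite over the base, and to every branch $y$ for $(f,g)$ over $Z_M$ a horizontal isomorphism $\varepsilon_y\colon g^*M\to f^*M$, with the following properties.
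\begin{enumerate}
\item[(a)] They are independent of the coordinates, and compatible with \'etale localisation on $\Uf$ and $S$ and with enlarging $L$.
\item[(b)] If $M$ is an extension of $M_1$ by $M_2$, then $Z_M=Z_{M_1}\cup Z_{M_2}$. For a branch $y$ over $Z$, the map $\varepsilon_y$ is functorial in those $M$ with $Z_M\subset Z$.
\item[(c)] If $y$ and $y'$ are branches for $(f,g)$ and $(g,h)$, then $\varepsilon_y\varepsilon_{y'}=\varepsilon_{y+y'}$.
\item[(d)] If $R(M)>|\pi|$, then $Z_M$ lies in the zero section and $\varepsilon_0$ is given by the Taylor series.
\item[(e)] Let a finite $L$-algebra $B$ act on $M$, with $M$ projective over $A\otimes_{\Oc_L}B$. If $p\mid n$ and $(\det_BM)^{\otimes n}$ has radius $>|\pi|$, then $(\det_B\varepsilon_y)^{\otimes n}$ is given by its Taylor series.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\Uf$ is connected. Choose $M^\circ$ as in Lemma \ref{lem:lattice}.

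\emph{Step 1: the spectral variety.} Suitable $p$-power powers of the $\eta_i$ lie in $\Rc/\mf$. They are translation invariant, so by \eqref{eq:leibniz} they act $A$-linearly on $M^\circ/\mf M^\circ$. They generate a finite torsion-free commutative $A/\mf A$-algebra $\mathcal{A}$ of endomorphisms. Let $Z_M$ be the spectrum of $(A/\mf A)[\eta_1,\dots,\eta_d]\subset\mathcal{A}^{\perf}$, embedded in $T^*$ by $\sum\eta_i\,d\log t_i$. It is reduced and finite, and it is the closure of its generic fibre.

\emph{Step 2: an operator $w_y$.} The universal adjacent pair is $p_1,p_2\colon\Spf A\langle z\rangle\to\Uf$, where $p_1$ is the projection and $p_2^*t_i=u_it_i$. The \'etale sheaf of branches is a direct image under a finite morphism, so its formation commutes with base change. It thus suffices to define $\varepsilon_y$, compatibly with restriction, when $S=\Spf P$ is \'etale over $\Spf A\langle z\rangle$.

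Put $M'=M^\circ\otimes_{A,p_1}P$, and extend $\theta_i$ by $\theta_i(z_j)=0$. By \eqref{eq:leibniz}, $\Rc$ acts on $M'$. Fix $n\ge1$. Modulo $p^n$ only a bounded number of terms occur in \eqref{eq:leibniz}. For a power $Q$ of $p$ we have $\theta_i(c^Q)\in QP$. So for $Q$ large, the elements $c^Q$ with $c\in P$ commute with $\Rc$ on $M'/p^nM'$. Let
\[
\Cc\subset\End_{\Oc_L}(M'/p^nM')
\]
be the commutative ring generated by these $c^Q$, by $\Rc$ and by the $z_i$. Let $\bar\Cc$ be its image in $\End(M'/\mf M')$. The kernel of $\Cc\to\bar\Cc$ is nilpotent.

The ring $\bar\Cc$ contains the $Q$-th power of every element of $\mathcal{A}\otimes_AP$. Hence functions on $p_1^{-1}Z_M$ define elements of $\bar\Cc^{\perf}$. By Lemma \ref{lem:AS}, a branch $y$ gives an $\Rc\langle z\rangle$-algebra map $\Wc\to\bar\Cc^{\perf}$ with $\mathsf y\mapsto y$. Since $\Wc$ is \'etale, this map lifts uniquely to an $\Rc\langle z\rangle$-algebra map $\kappa\colon\Wc\to\Cc$. By uniqueness, the elements $\kappa(w)$ are compatible as $Q$, $n$ and $P$ vary. They define an invertible operator $w_y$ on $M'$.

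\emph{Step 3: commutation rules.} We claim that
\begin{equation}\label{eq:rules}
[\theta_i,w_y]=0,\qquad u_i[\partial_{z_i},w_y]=\pi\theta_iw_y,\qquad w_yt_i=u_it_iw_y .
\end{equation}
The first rule holds because $\Cc$ is commutative.

Commutator with $\partial_{z_i}$ is a derivation of $\Cc$ extending $\partial_{z_i}$ on $\Rc\langle z\rangle$. As $\Wc$ is \'etale, $\kappa$ intertwines it with $\partial_{z_i}$ on $\Wc$. The second rule now follows from $u_i\partial_{z_i}w=\pi a_iw$.

Finally, $t_i$ is injective on $M'/p^nM'$, and $gt_i=t_i\sigma_i(g)$ for $g\in\Rc$. So the rule $\gamma t_i=t_i\gamma'$ defines an automorphism $\gamma\mapsto\gamma'$ of $\Cc$. It induces $\sigma_i$ on $\Rc\langle z\rangle$. By Lemma \ref{lem:AS} it fixes the functions on $p_1^{-1}Z_M$, and $\sigma_i$ fixes $\mathsf y$. Uniqueness of the lift gives $\kappa(w)'=\kappa(\sigma_iw)=u_i\kappa(w)$, which is the third rule.

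Let $\tau$ be the automorphism of $P$ with $\tau\equiv\mathrm{id}\bmod\pi$, $\tau(t_i)=u_it_i$ and $\tau(z_i)=z_i$. The $\Oc_L$-algebra $P/p^nP$ is generated by the $t_i$, the $z_i$ and $Q$-th powers, and $\tau$ fixes the latter for large $Q$. So $w_y$ is $\tau$-semilinear. Therefore
\[
\varepsilon_y\colon p_2^*M\to p_1^*M,\qquad v\otimes c\mapsto c\,w_y(v\otimes1),
\]
is well defined and bijective. The first two rules in \eqref{eq:rules} say that it is horizontal.

\emph{Step 4: an intrinsic description.} All remaining assertions may be checked after a dominant \'etale base change of $\Uf$. So we may assume that $Z_M^{\perf}$ is a disjoint union of sections $\xi$. The corresponding idempotents lift uniquely to the rings $\Cc$, formed with $A$ in place of $P$. By the argument of Step 3 the lifts are $A$-linear and horizontal. They give a decomposition $M=\bigoplus_\xi M_\xi$ with $M_\xi\ne0$.

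The sheaf of branches is now represented by the finite \'etale cover of $\Spf A\langle z\rangle$ lifting the equations $y_\xi^p-y_\xi=\langle\xi,z\rangle$. The map $\varepsilon_y$ respects the decomposition. By Lemma \ref{lem:AS}, adding $1$ to $y_\xi$ multiplies its $\xi$-component by $\zeta$ and leaves the others unchanged. Moreover
\begin{equation}\label{eq:origin}
\varepsilon_y=\bigoplus_\xi\zeta^{y_\xi}\qquad\text{over }z=0 .
\end{equation}
Let $\mathcal{L}_\xi$ be the rank one connection of order dividing $p$ attached to the $\xi$-th cover and the appropriate character of $\Zb/p$, trivialised along $z=0$ by $y_\xi=0$. The maps $\varepsilon_y$ then amount to one horizontal isomorphism
\begin{equation}\label{eq:isotypic}
p_2^*M\cong\bigoplus_\xi p_1^*M_\xi\otimes\mathcal{L}_\xi ,
\end{equation}
which is the identity along $z=0$.

The Artin--Schreier cover of a non-zero linear form is geometrically connected. So the $\mathcal{L}_\xi$ are pairwise non-isomorphic on the fibres of $p_1$, and \eqref{eq:isotypic} is the isotypic decomposition on these fibres. This characterises the sections $\xi$ and the summands $M_\xi$. It also characterises the isomorphism, since a horizontal map is determined by its restriction to $z=0$. Assertions (a), (b) and (d) follow.

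The two sides of (c), in the universal case, are horizontal maps on a finite \'etale cover of $\Spf A\langle z,z'\rangle$. Every component of this cover meets $z=z'=0$, where they agree by \eqref{eq:origin}. The same argument proves (e), because the determinant of \eqref{eq:origin} is a $p$-th root of unity.
\end{proof}

\subsection{The twisted Frobenius pullback}

A \emph{deformation} of a connection $E$ over $B=L[s]/(s^n)$ is a $B$-linear connection on a locally free module over the structure sheaf tensored with $B$, together with an identification of its reduction modulo $s$ with $E$. It is \emph{constant} if it is isomorphic to $E\otimes B$. By Proposition \ref{prop:taylor}(a), a log connection $E$ on $\bar X_L$ with $R(E)\ge|\pi|$ has a spectral variety $Z_E\subset T^*$, finite over $Y$.

\begin{proposition}\label{prop:twisted}
Let $E$ be a log connection on $\bar X_L$ with $R(E)\ge|\pi|$. After enlarging $L$, there is a fully faithful functor $F_y^*$ from log connections $M$ on $\bar X_L$ with $R(M)\ge|\pi|$ and $Z_M\subset Z_E$ to log connections on $\bar X_L$, which is \'etale locally isomorphic to $\phi^*$. It commutes with further extension of $L$, and every deformation of $F_y^*E$ comes from a deformation of $E$. If $R(E)>|\pi|$, one may take the usual Frobenius pullback $F^*$.
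\end{proposition}

\begin{proof}
Take a finite Zariski cover by charts $\Uf_\alpha$ defined over $\Oc$, with Frobenius lifts $\phi_\alpha$. These lifts are adjacent on overlaps, and they reduce to the same endomorphism $F$ of $Y$. The functions
\[
c_{\alpha\beta}=\langle\eta,v(\phi_\alpha,\phi_\beta)\rangle
\]
form a \v Cech cocycle on the scheme $Z'=F^{-1}Z_E$.

Since $Z'$ is proper, the first cohomology group of its structure sheaf is finite-dimensional. On a finite-dimensional $\bar k$-vector space, a $p$-linear endomorphism minus the identity is surjective. After enlarging $L$ we can therefore write
\[
c_{\alpha\beta}=b_{\alpha\beta}^p-b_{\alpha\beta}+g_\beta-g_\alpha
\]
with a cocycle $(b_{\alpha\beta})$ and a cochain $(g_\alpha)$ on $Z'$.

The morphism $Z'\to\bar X_k$ is finite, and a finite algebra over a strictly henselian local ring is a product of such rings. So, after refining our cover to an \'etale cover by charts defined over $\Oc$, we can solve $x_\alpha^p-x_\alpha=g_\alpha$. Then $y_{\alpha\beta}=b_{\alpha\beta}+x_\beta-x_\alpha$ is a branch for $(\phi_\alpha,\phi_\beta)$, and $y_{\alpha\beta}+y_{\beta\gamma}=y_{\alpha\gamma}$.

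By Proposition \ref{prop:taylor}(b,c), the $\varepsilon_{y_{\alpha\beta}}$ form a functorial descent datum on the $\phi_\alpha^*M$. \'Etale descent on the rigid generic fibre and GAGA give $F_y^*M$. If $R(E)>|\pi|$ we can take $y=0$, which gives $F^*$ by Proposition \ref{prop:taylor}(d). Full faithfulness follows from Lemma \ref{lem:local}, applied on the charts and their overlaps.

Let $M'$ be a deformation of $F_y^*E$. By Lemma \ref{lem:local}, $M'|_{\Uf_\alpha}\cong\phi_\alpha^*M_\alpha$ for an iterated extension $M_\alpha$ of copies of $E$. It inherits an action of $B$, and it is a deformation of $E$ because $\phi_\alpha$ is faithfully flat. Its spectral variety is that of $E$. So on overlaps we have isomorphisms
\[
\phi_\alpha^*M_\alpha\cong\phi_\beta^*M_\beta\xrightarrow{\ \varepsilon_{y_{\alpha\beta}}\ }\phi_\alpha^*M_\beta .
\]
They come from unique isomorphisms $M_\alpha\cong M_\beta$, which satisfy the cocycle condition by Proposition \ref{prop:taylor}(b,c). Gluing gives the required deformation of $E$.
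\end{proof}

\section{Rigidity}

\subsection{Finiteness}

Fix an isomorphism $\bar K\cong\Cb$. Regular singular connections on $X_{\bar K}$ then correspond to representations of $\Gamma=\pi_1(X(\Cb))$. Let $\gamma_i\in\Gamma$ be loops around the components of $D_\Cb$. A representation $\rho$ has \emph{type} $(r,N)$ if it has rank $r$, if $(\det\rho)^N=1$, and if all eigenvalues of the $\rho(\gamma_i)$ lie in $\mu_N$.

Let $\mathsf R(\rho)$ be the scheme of representations which have determinant $\det\rho$ and send each $\gamma_i$ into the conjugacy class of $\rho(\gamma_i)$. A representation $\rho$ of some type is \emph{rigid} if its orbit is an open subset of $\mathsf R(\rho)$. It is \emph{cohomologically rigid} if
\begin{equation}\label{eq:IH}
\ker\Big(H^1(\Gamma,\End^0\rho)\to\bigoplus_iH^1(\langle\gamma_i\rangle,\End^0\rho)\Big)
\end{equation}
vanishes, where $\End^0$ denotes trace-free endomorphisms. This group is the normal space to the orbit, so cohomological rigidity implies rigidity.

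The connections considered in \cite{EG23} are rigid in our sense. Indeed, they are irreducible and isolated even when the determinant may vary. This forces $b_1(\bar X_\Cb)=0$, so their determinants have finite order.

Call a deformation \emph{admissible} if its determinant is constant and its local monodromies are conjugate to constant matrices.

\begin{lemma}\label{lem:finite}
There are finitely many rigid connections of a given type. A connection of that type is rigid if and only if every compatible system of admissible deformations over the rings $\bar K[s]/(s^n)$ consists of constant deformations.
\end{lemma}

\begin{proof}
For a given type there are finitely many schemes $\mathsf R(\rho)$, and each has finitely many open orbits.

A compatible system of admissible deformations is given by a $\Cb[[s]]$-point of $\mathsf R(\rho)$ through $\rho$. If the orbit is open, this point factors through the orbit and lifts to $\mathrm{GL}_r$. Otherwise there is such a point whose generic fibre lies outside the closure of the orbit. Some function vanishing on the orbit is then non-zero modulo some $s^n$, and that truncation is not constant.
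\end{proof}

A logarithmic extension of a connection is \emph{non-resonant} if no two eigenvalues of a residue differ by a non-zero integer. By Deligne's theory such extensions exist, and deformations of the regular singular connection correspond to deformations of the extension. Each local monodromy is then conjugate to the exponential of $-2\pi\sqrt{-1}$ times the residue at any point of the corresponding component. By non-resonance, one of these two matrices is conjugate to a constant matrix if and only if the other is.

\subsection{$F$-isocrystals}

\begin{proposition}\label{prop:rigid}
Let $E$ be a non-resonant extension of a rigid connection of type $(r,N)$, with $R(E)\ge|\pi|$. Then $F_y^*E$ is non-resonant and rigid of type $(r,pN)$, and $R(F_y^*E)=R(E)^{1/q}$. If $R(E)>|\pi|$, then $F^*E$ has type $(r,N)$.
\end{proposition}

\begin{proof}
The radius is given by Lemma \ref{lem:local}. The residue of $\phi^*M$ at a point $x$ is $q$ times the residue of $M$ at $\phi(x)$, and Frobenius permutes the geometric components of $D$. The exponents of $E$ lie in $\Zb_{(p)}$, and $\Zb_{(p)}\cap q^{-1}\Zb=\Zb$. So $F_y^*E$ is non-resonant, with exponents in $N^{-1}\Zb$.

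Let $M$ be a deformation of $E$ over $B$. Then $(\det_BM)^{\otimes pN}$ is unipotent on $X$, so it has radius $1$. Proposition \ref{prop:taylor}(e) gives
\begin{equation}\label{eq:det}
({\det}_BF_y^*M)^{\otimes pN}\cong F^*\big(({\det}_BM)^{\otimes pN}\big).
\end{equation}
The case $M=E$ shows that $F_y^*E$ has type $(r,pN)$. The untwisted functor $F^*$ is a tensor functor, so it preserves the type.

By Proposition \ref{prop:twisted}, a compatible system of admissible deformations of $F_y^*E$ has the form $(F_y^*M_n)$, for a compatible system $(M_n)$ of deformations of $E$. By the formula for residues, the local monodromies of $M_n$ are conjugate to constant matrices. By \eqref{eq:det} and full faithfulness of $F^*$, the $pN$-th power of $\det_BM_n$ is constant. As $1+sB$ is torsion-free, $\det_BM_n$ is constant. Thus the $M_n$ are admissible, hence constant, and so are the $F_y^*M_n$. Now apply Lemma \ref{lem:finite}.
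\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Only sufficiency needs proof. Let $R(E)\ge|\pi|$, and choose a non-resonant extension. Put $E_1=F_y^*E$, so that $R(E_1)>|\pi|$, and put $E_{n+1}=F^*E_n$. The $E_n$ are rigid of type $(r,pN)$ and have radius $R(E)^{1/q^n}$. By Lemma \ref{lem:finite} two of them are isomorphic on $X_{\bar K}$. Hence $R(E)=1$.

On the locus $|t_i|\ge\lambda$ of a chart we have $\|\partial^nv/n!\|\le\lambda^{-|n|}\|\binom{\theta}{n}v\|$. So $\rho^{|n|}\partial^nv/n!\to0$ there whenever $\rho<\lambda<1$. This is the condition for overconvergence. By construction, $F^*$ induces the Frobenius pullback of overconvergent isocrystals.

The connections $(F^*)^nE$ are now all defined, and they are rigid of type $(r,N)$. It remains to check that $F^*$ is injective on isomorphism classes over $X_{\bar K}$. An isomorphism $F^*M\cong F^*M'$ over $X$ extends, for large $j$, to a map $F^*M\to F^*(M'(jD))$. By Lemma \ref{lem:local} this comes from a map $M\to M'(jD)$, which is an isomorphism over $X$. Finiteness therefore gives $(F^*)^fE\cong E$ on $X_{\bar K}$ for some $f>0$.
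\end{proof}

\subsection{Optimality}

We apply the Godeaux--Serre construction to the torsion of a Lubin--Tate group.

\begin{proposition}\label{prop:example}
Let $Q=q^h$ with $h\ge2$. There are a smooth projective surface $X/\Oc$ with $\pi_1(X(\Cb))$ finite and a rank one connection $E$ on $X_{\bar K}$ with $R(E)=|\pi|^{Q/(Q-1)}$. If this number is at least $\omega$, then $E$ has an integral model.
\end{proposition}

\begin{proof}
The polynomial $\pi x+x^Q$ is a Lubin--Tate series for the unramified extension of $K$ of degree $h$. Its formal group law $\mathcal{F}$ is unique, hence defined over $\Oc$. Let $G=\Spec\Oc[x]/(\pi x+x^Q)$ be its $\pi$-torsion. The non-zero points of $G$ satisfy $|x|=|\pi|^{1/(Q-1)}$.

For large $L$, choose a flat subgroup $G'\subset G_{\Oc_L}$ of index $p$, with quotient $H$. The coordinate $\prod_{g\in G'(L)}(x+_{\mathcal{F}}g)$ on $H$ has absolute value $\gamma=|\pi|^{Q/(p(Q-1))}$ at non-zero points. As $Q>p$, we have $\omega<\gamma<1$. By the Oort--Tate classification, after enlarging $L$ the group $H$ is given by
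\[
\mu^{-p}\big((1+\mu z)^p-1\big)=0,\qquad|\mu|=\omega/\gamma,
\]
with the group law for which $1+\mu z$ is a character. Its special fibre is $\alpha_p$.

Taking many copies of the regular representation, we let $G$ act on a projective space $\mathbb{P}$ over $\Oc$, freely outside a closed subset of fibrewise codimension at least $3$; compare \cite[Section 2.2]{BMS}. The image of the free locus in $\mathbb{P}/G$ is smooth over $\Oc$. By Poonen's Bertini theorem \cite{Poo}, its special fibre contains a smooth projective surface which is a complete intersection in $(\mathbb{P}/G)_k$. Lifting the equations gives a smooth projective surface $X/\Oc$ and a $G$-torsor $\tilde X\to X$, where $\tilde X$ is a complete intersection in $\mathbb{P}$. By the Lefschetz theorem, $\pi_1(X(\Cb))=G(\bar K)$.

By Kummer--Artin--Schreier theory \cite{SOS}, the $H$-torsor $\tilde X_{\Oc_L}/G'$ is given locally on the formal completion by
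\[
(1+\mu z)^p=1+\mu^pg .
\]
Its special fibre is the $\alpha_p$-torsor $z^p=\bar g$. If $d\bar g$ were zero, this torsor would have a rational section, and hence a section by normality. That is impossible, because all global functions on the special fibre of $\tilde X$ are constant. So $g$ is part of a system of \'etale coordinates at the generic point of the special fibre.

Let $E$ be the connection attached to the induced $\mu_p$-torsor. Its local solution is $(1+\mu^pg)^{1/p}$. Since $(1+x)^{1/p}$ has radius of convergence $\omega^p$, we get
\[
R(E)=\omega^p/|\mu|^p=\gamma^p=|\pi|^{Q/(Q-1)}.
\]
The torsor also gives a line bundle on $X_{\Oc_L}$. On it the connection has local form $\pm p^{-1}\mu^p\,dg/(1+\mu^pg)$. This is integral if $|\mu|^p\le|p|$, that is, if $R(E)\ge\omega$.
\end{proof}

Every representation of a finite group is cohomologically rigid, even when the determinant is allowed to vary. So this proves the last assertion of Theorem \ref{thm:main}.

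\begin{proof}[Proof of Corollary \ref{cor:main}]
If $e\le p-1$, an integral model gives $R(E)\ge\omega\ge|\pi|$, and Theorem \ref{thm:main}(a) applies. If $e\ge p$, then $|\pi|>\omega$. For large $h$, Proposition \ref{prop:example} then gives a rigid connection which has an integral model and radius less than $1$.
\end{proof}

\section{Crystalline local systems}

In this section $\bar X$ is projective. We prove the following statement, which contains Theorem \ref{thm:main}(b).

\begin{theorem}\label{thm:crys}
Let $E$ be irreducible and rigid of type $(r,N)$, with $R(E)\ge|\pi|$. Assume that either
\begin{enumerate}
\item[(i)] $E$ is cohomologically rigid, or
\item[(ii)] $D=\emptyset$, and every irreducible rigid representation $\Gamma\to\mathrm{GL}_r(\bar\Qb_p)$ of type $(r,N)$ has bounded image.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:main}(b) holds for $E$.
\end{theorem}

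\subsection{Rigid connections come from de Rham local systems}

Let $\Lambda\subset L$ be a finite extension of $\Qb_p$, and let $\Lb$ be a de Rham $\Lambda$-local system on a smooth $L$-variety $V$. Put $\Db(\Lb)=D_{\dR}^{\mathrm{alg}}(\Lb)\otimes_{\Lambda\otimes_{\Qb_p}L}\bar K$. This is the $p$-adic Riemann--Hilbert functor meant in Theorem \ref{thm:main}. We use the following results.
\begin{enumerate}
\item[(R1)] $\Db$ is a rank-preserving tensor functor to regular singular connections, and it commutes with pullback. It takes local systems with unipotent local monodromy to connections with nilpotent residues \cite{DLLZ}.
\item[(R2)] There are functorial isomorphisms
\[
H^i(V_{\bar K},\Lb)\otimes_\Lambda B_{\dR}\cong H^i_{\dR}(V_{\bar K},\Db(\Lb))\otimes_{\bar K}B_{\dR},
\]
compatible with cup products, and compatible isomorphisms for cohomology with compact support \cite{DLLZ,LLZ}.
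\item[(R3)] A geometrically irreducible $\bar\Qb_p$-local system on $V$ becomes de Rham after twisting by a character of $\mathrm{Gal}(\bar K/L)$ \cite{Pet}.
\end{enumerate}
The counting argument below is modelled on \cite{EG18,EG20}.

\begin{proposition}\label{prop:dR}
Under hypothesis (i) or (ii), $E\cong\Db(\Lb)$ for a de Rham local system $\Lb$ on some $X_L$.
\end{proposition}

\begin{proof}
Let $\Sc^+$ be the finite set of isomorphism classes of type $(r,N)$ which are cohomologically rigid in case (i), and rigid in case (ii). Let $\Sc\subset\Sc^+$ consist of the irreducible ones. We view their members as representations or as connections.

Suppose that a member is integral at a prime $\ell$. Then it extends to the \'etale fundamental group of $X_{\bar K}$, and so do its deformations over Artinian rings. The Galois group of $K$ permutes the conjugacy classes of inertia subgroups along $D$. So the Galois conjugates of this member lie in $\Sc^+$, and its stabiliser is open.

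We first note that every subquotient of a member of $\Sc^+$ has determinant of finite order. Open orbits are defined over $\bar\Qb$, so all members are integral at some $\ell\ne p$. The determinant $\chi$ of an irreducible constituent is fixed by an open Galois subgroup. So is the class $\log\chi$ in $H^1(X_{\bar K},\bar\Qb_\ell)=H^1(X_{\bar k},\bar\Qb_\ell)$. This group has weights $1$ and $2$, so $\log\chi=0$.

Every $\rho\in\Sc$ is integral at $p$, by \cite[Theorem 1.1]{EG18} in case (i) and by assumption in case (ii). Choose $L$ such that $X$ has an $L$-point and $\rho$ is fixed by $\mathrm{Gal}(\bar K/L)$. Schur's lemma gives a continuous projective representation of this Galois group, which lifts on an open subgroup. So $\rho$ extends to a local system $\Lb_\rho$ on $X_L$ after enlarging $L$; compare \cite[Theorem 4]{Sim}. By (R3) we may take $\Lb_\rho$ to be de Rham. Put $E_\rho=\Db(\Lb_\rho)$.

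We claim that $E_\rho\in\Sc^+$. Let $C\subset X_L$ be a smooth curve whose closure is transversal to $D$ and meets all its geometric components. Applying (R1) on a cover of $C$ with ramification index $N$ at all punctures shows that the exponents of $E_\rho$ lie in $N^{-1}\Zb$. By (R2) in degree $0$, $(\det E_\rho)^{\otimes N}$ is trivial. So $E_\rho$ has type $(r,N)$.

In case (i), the group \eqref{eq:IH} is the preimage in $H^1(X,\End^0)$ of the image of $H^1_c(C,\End^0)\to H^1(C,\End^0)$. By (R2) it vanishes for $E_\rho$. In case (ii), the versal deformation space of $\rho$ with fixed determinant is the germ of the cone $\{a\in H^1(X,\End^0):[a,a]=0\}$, by the Goldman--Millson theorem in the form of \cite{Sim}. So this cone is a point, and by (R2) so is the corresponding cone for $E_\rho$. The latter contains the tangent cone of the versal deformation space of $E_\rho$. Hence $E_\rho$ is rigid, and the claim follows.

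Next, $E_\rho$ is irreducible. Let $E'\subset E_\rho$ be a subconnection of rank $r'$. Some power $(\det E')^{\otimes n}$ is trivial, so it is spanned by a horizontal section of $\mathrm{Sym}^n\bigwedge^{r'}E_\rho$. At a point $x\in X(L)$, identify $E_{\rho,x}\otimes B_{\dR}$ with $\Lb_{\rho,\bar x}\otimes B_{\dR}$. By (R2) in degree $0$, the value of this section at $x$ is $\Gamma$-invariant. So $\Gamma$ preserves the subspace $E'_x\otimes B_{\dR}$. As $\rho$ is absolutely irreducible, $E'$ is $0$ or $E_\rho$.

Thus $\rho\mapsto E_\rho$ maps $\Sc$ to itself. It is injective, by (R2) in degree $0$ applied to internal Homs. Hence it is surjective.
\end{proof}

\subsection{A criterion for crystallinity}

The connection $\Db(\Lb)$ is only one summand of $D_{\dR}(\Lb)$, and a priori we know nothing about the radii of the other summands. We handle this by adapting the descent strategy of Guo and Yang \cite{GY}. We use the following results on local systems with a lattice on the generic fibre of a smooth connected formal $\Oc_L$-scheme.
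\begin{enumerate}
\item[(C1)] A de Rham representation of the Galois group of a complete discretely valued field of mixed characteristic is potentially semistable \cite{Mor,Ohk}. A local system is semistable if its restriction to the completed function field is \cite{DLMS}.
\item[(C2)] A semistable local system has an associated $F$-isocrystal $\mathcal{E}$ on the special fibre, with a nilpotent monodromy operator $\mathsf N$. This construction is functorial and commutes with pullback. The connection defined by $\mathcal{E}$ is $D_{\dR}$, and over a point $\mathcal{E}$ is $D_{\mathrm{st}}$ \cite[Section 1.3]{GY}.
\item[(C3)] A local system is crystalline if it is crystalline at all classical points which specialise into a given dense open subset \cite[Section 1.1]{GY}.
\end{enumerate}

\begin{proposition}\label{prop:criterion}
Let $\Lb$ be a de Rham $\Lambda$-local system on $X_L$. Suppose that $E=\Db(\Lb)$ is irreducible, has rational exponents, and is an overconvergent $F$-isocrystal. Then, after enlarging $L$, the local system $\Lb$ is crystalline on the generic fibre of $\widehat X_{\Oc_L}$.
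\end{proposition}

\begin{proof}
We first show that the horizontal endomorphisms of $E$ over the generic fibre of a dense open $\Uf\subset\widehat X_{\Oc_L}$ are scalars. They span a constant convergent $F$-subisocrystal of $\End E$ on the special fibre of $\Uf$. Restriction from overconvergent $F$-isocrystals to convergent $F$-isocrystals on a dense open subset is fully faithful \cite{Ked04,Ked07}. So these endomorphisms are overconvergent on the whole special fibre of $X$.

Restriction from convergent log connections with exponents in $\Zb_{(p)}\cap[0,1)$ to overconvergent isocrystals is also fully faithful \cite[Theorem 3.16]{Shi}. Applying this to the Deligne extension of $\End E$ and using GAGA, we see that the endomorphisms are algebraic. They are therefore scalars.

By (C1), $\Lb$ becomes semistable over a finite Galois extension $\Kc'$ of the completed function field $\Kc$. By Epp's theorem \cite{Epp}, after enlarging $L$ a uniformiser of $L$ is a uniformiser of $\Kc'$. Descend $\Kc'/\Kc$ to the henselisation at the generic point of the special fibre, spread out, and normalise. We obtain a dense open $\Uf$ and a finite map $h\colon\Uf'\to\Uf$, where $\Uf'$ is smooth and connected, which is Galois \'etale with group $G$ on generic fibres. By (C1), $h^*\Lb$ is semistable.

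Let $I\subset G$ be the subgroup acting trivially on the special fibre of $\Uf'$. Shrinking $\Uf$, we may assume that $G/I$ acts freely on this special fibre. The pair $(\mathcal{E},\mathsf N)$ attached to $h^*\Lb$ by (C2) carries an action of $\Lambda$ and is $G$-equivariant. In particular $I$ acts on it by automorphisms.

Consider the summand of $\mathcal{E}\otimes L$ on which $\Lambda$ acts through $\Lambda\subset L$. Its connection is $h^*E$, equivariantly for $G$. As $E$ is convergent, this summand is the pullback of an isocrystal on the special fibre of $\Uf$, with its tautological equivariant structure. So $I$ acts trivially on it. On the same summand, $\mathsf N$ is $G$-invariant and descends to a nilpotent horizontal endomorphism of $E$ over $\Uf$. By the first part of the proof, it vanishes there.

Let $\psi$ be $\mathsf N$, or $g-1$ with $g\in I$. At a closed point with residue field $k'$, the image of $\psi$ is a Frobenius-stable module over $\Lambda\otimes_{\Qb_p}W(k')[1/p]$. Frobenius permutes the factors of this ring transitively, so the image is free. We have just shown that one of its components is zero. Hence $\psi=0$ on all of $\mathcal{E}$.

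Let $x$ be a classical point of the generic fibre of $\Uf$, and let $x'$ be a point above it. The inertia group of the extension of their residue fields fixes the reduction of $x'$, so it lies in $I$. By (C2), this inertia group acts trivially on $D_{\mathrm{st}}(\Lb_{x'})$, and the monodromy operator is zero. So $\Lb_x$ is crystalline, and (C3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crys}]
By Proposition \ref{prop:dR} we have $E\cong\Db(\Lb)$. By Theorem \ref{thm:main}(a), $E$ is an overconvergent $F$-isocrystal. Now apply Proposition \ref{prop:criterion}.
\end{proof}

\end{document}
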